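\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\fmed}{\mathsf{med}}
\newcommand{\dist}{\mathit{dist}}

\title{A Short Proof that Leaf Powers can have Exponential Leaf Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The \emph{leaf rank} of a graph $G$ is the least $k$ for which the vertices of $G$ can be made the leaves of a tree, so that two of them are adjacent exactly when their distance is at most $k$. Høgemo [Lower bounds for leaf rank of leaf powers, 2024] constructed rooted directed path graphs $R_n$ on $4n$ vertices with leaf rank at least $2^{n-2}$. His proof rests on a structural analysis of the subtree models of $R_n$. We give a short proof that works directly in the leaf root. It uses only the triangle inequality and the uniqueness of paths in a tree, and it gives the bound $2^{n-2}+1$.
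\end{abstract}

\section{Introduction}

A $k$-\emph{leaf root} of a graph $G$ is a tree whose leaves are the vertices of $G$, and in which two leaves are within distance $k$ precisely when they are adjacent in $G$. Graphs that have such a tree for some $k$ are called \emph{leaf powers}, and the least possible $k$ is their \emph{leaf rank}. Nishimura, Ragde and Thilikos \cite{NRT02} proposed these graphs as a model for recovering an evolutionary tree from a record of which species are similar.

Lafond \cite{Laf23} showed that the existence of a $k$-leaf root can be decided in polynomial time for every fixed $k$. Dupré la Tour, Lafond and Ndiaye \cite{DLN26} showed that recognizing leaf powers is \textsf{NP}-complete. The leaf rank can be computed in linear time for chordal cographs \cite{LR24} and for some further classes of chordal graphs \cite{CR26}.

This paper concerns how large the leaf rank can be. Brandstädt et al.\ \cite{BHMW10} found leaf roots for all rooted directed path graphs, with $k$ exponential in the worst case, and asked for better bounds. Høgemo \cite{Hog24} showed that exponential growth is unavoidable: his graphs $R_n$ have $4n$ vertices and leaf rank at least $2^{n-2}$. His proof is the only one we know of. Following Rautenbach \cite{Rau06}, it turns a leaf root into a model of $R_n$ by balls in a tree. It then uses the Helly property and clique separators to define branch points, determines which balls contain each of them, and proves that they occur in order along a path. Finally, a case analysis on the position of the center of a ball shows that their distances double.

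We give a shorter proof of this theorem. The graphs, and the idea of finding medians whose distances double, are Høgemo's. What we change is the choice of medians: each of ours is the median of three leaves of the leaf root itself. Two estimates of a few lines each then give the doubling. There is no subtree model, nothing has to be proved about the shape of the tree, and the order of the medians is a consequence of the doubling inequality instead of a prerequisite for it.\footnote{The proof also confirms the stated constant. In the arXiv version of \cite{Hog24}, the recurrence for the distance between the second and the last branch point gives $2^{n-2}-1$, while the final step uses $2^{n-1}-1$.}

Section 2 fixes notation, Section 3 recalls the graphs $R_n$, and Section 4 contains the proof. We close with a comment on upper bounds.

\section{Basic Notions}

We speak of \emph{vertices} of a graph and \emph{nodes} of a tree. For nodes $u,v$ of a tree, $p(u,v)$ is the path between them and $\dist(u,v)$ is its number of edges.

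\begin{definition}[Leaf root, leaf power, leaf rank]
Let $k$ be a positive integer. A tree with leaf set $V(G)$ is a \emph{$k$-leaf root} of the graph $G$ if, for all distinct $u,v\in V(G)$, we have $uv\in E(G)$ if and only if $\dist(u,v)\leq k$. If $G$ has a $k$-leaf root for some $k$, then $G$ is a \emph{leaf power}, and the least such $k$ is its \emph{leaf rank}.
\end{definition}

\begin{definition}[Median]
The \emph{median} $\fmed(u,v,w)$ of three nodes of a tree is the unique node common to $p(u,v)$, $p(u,w)$ and $p(v,w)$.
\end{definition}

In a tree, every walk from $u$ to $v$ visits all nodes of $p(u,v)$. Hence, for any nodes $u,v,w$,
\begin{equation}\label{eq:walk}
p(u,v)\subseteq p(u,w)\cup p(w,v).
\end{equation}

\section{Construction of $R_n$}

\begin{definition}[The graph $R_n$ \cite{Hog24}]
For $n\geq 3$, the graph $R_n$ has vertices $a_i,b_i,c_i,d_i$ for $1\leq i\leq n$. Two vertices are adjacent when they lie together in one of the sets
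\begin{align*}
C_i&=\{a_i,b_i,c_i,d_i\} && (1\leq i\leq n),\\
C'_i&=\{a_i,a_{i+1},\ldots,a_n\}\cup\{b_i,b_{i+1},c_i\} && (1\leq i<n).
\end{align*}
\end{definition}

The lower bound needs only two properties of this graph.

\begin{description}
\item[(A)] The vertices $a_1,\ldots,a_n$ form a clique, and $a_i$ is adjacent to $d_j$ if and only if $i=j$.
\item[(B)] For $1\leq j<i<n$, the sequence $(d_i,c_i,b_{i+1},d_{i+1})$ is a path in $R_n$ that contains no neighbor of $a_j$.
\end{description}

Property (A) holds because $C'_1$ contains every $a_i$, and $d_j$ lies only in $C_j$. In (B), the three edges come from $C_i$, $C'_i$ and $C_{i+1}$. The four vertices lie only in sets of index at least $i$, while $a_j$ lies only in sets of index at most $j$.

For completeness, we recall why $R_n$ has a leaf root at all. A \emph{rooted directed path graph} is the intersection graph of a family of directed paths in a tree whose edges are oriented away from a root. Every such graph is a leaf power \cite[Theorem 5]{BHMW10}.

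\begin{remark}[\cite{Hog24}]
$R_n$ is a rooted directed path graph.
\end{remark}
\begin{proof}
Take a directed path $x_1,\ldots,x_n$ and add an arc from each $x_i$ to a new node $y_i$. Represent $a_i$, $b_i$, $c_i$ and $d_i$ by the paths that end in $y_i$ and start in $x_1$, $x_{\max(1,i-1)}$, $x_i$ and $y_i$, respectively. The paths through $y_i$ represent $C_i$, those through $x_i$ with $i<n$ represent $C'_i$, and those through $x_n$ represent a subset of $C_n$.
\qed\end{proof}

\section{The Graphs $R_n$ have Exponential Leaf Rank}

Fix $n\geq 3$ and any $k$-leaf root of $R_n$. All distances below are measured in this tree. For $1<i<n$, let
$$m_i=\fmed(a_1,d_i,d_{i+1})\qquad\text{and}\qquad \ell_i=\dist(a_1,m_i).$$
We show that $a_i$ is far from $m_{i+1}$ and close to $m_i$, which forces these two medians apart.

\begin{lemma}\label{lem:far}
For $1\leq j<i<n$, we have $\dist(a_j,m_i)>k/2$.
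\end{lemma}
\begin{proof}
The node $m_i$ lies on $p(d_i,d_{i+1})$. By (\ref{eq:walk}), applied twice, it lies on one of $p(d_i,c_i)$, $p(c_i,b_{i+1})$ and $p(b_{i+1},d_{i+1})$. By (B), this path has length at most $k$, so one of its ends $v$ has $\dist(v,m_i)\leq k/2$. Also by (B), $\dist(a_j,v)>k$. The triangle inequality gives the claim.
\qed\end{proof}

\begin{lemma}\label{lem:close}
For $1<i<n$, we have $\dist(a_i,m_i)\leq k-\ell_i$.
\end{lemma}
\begin{proof}
Write $h(v)=\dist(v,m_i)$. The node $m_i$ lies on $p(a_1,d_i)$, so by (\ref{eq:walk}) it lies on $p(a_i,a_1)$ or on $p(a_i,d_i)$. By (A), both paths have length at most $k$, while $\dist(a_i,d_{i+1})>k$. Therefore
\begin{equation}\label{eq:legs}
h(a_i)+\min\{h(a_1),h(d_i)\}\;\leq\;k\;<\;h(a_i)+h(d_{i+1}).
\end{equation}
In particular, $h(d_{i+1})>\min\{h(a_1),h(d_i)\}$. The same argument with $a_{i+1}$ in place of $a_i$, and with $d_i$ and $d_{i+1}$ exchanged, gives $h(d_i)>\min\{h(a_1),h(d_{i+1})\}$. So the smallest of the three numbers $h(a_1),h(d_i),h(d_{i+1})$ must be $h(a_1)=\ell_i$. The left inequality of (\ref{eq:legs}) now reads $h(a_i)+\ell_i\leq k$.
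\qed\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq 3$, the leaf rank of $R_n$ is at least $2^{n-2}+1$.
\end{theorem}
\begin{proof}
For $1<i<n$, let $e_i=2\ell_i-k$. By Lemma \ref{lem:far} with $j=1$, each $e_i$ is a positive integer.

Let $1<i<n-1$. Both $m_i$ and $m_{i+1}$ lie on $p(a_1,d_{i+1})$, so their distance is $|\ell_{i+1}-\ell_i|$. Lemmas \ref{lem:far} and \ref{lem:close} give
$$k/2\;<\;\dist(a_i,m_{i+1})\;\leq\;k-\ell_i+|\ell_{i+1}-\ell_i|,$$
which rearranges to $|e_{i+1}-e_i|>e_i$. Since $e_{i+1}$ is positive, this means that $e_{i+1}\geq 2e_i+1$. Starting from $e_2\geq 1$, we obtain $e_{n-1}\geq 2^{n-2}-1$.

The leaf $a_{n-1}$ is not on $p(d_{n-1},d_n)$, so it differs from $m_{n-1}$, and Lemma~\ref{lem:close} yields $\ell_{n-1}\leq k-1$. Hence $k\geq e_{n-1}+2\geq 2^{n-2}+1$.
\qed\end{proof}

\begin{corollary}\label{cor:span}
For every $N\geq 12$, some rooted directed path graph on $N$ vertices has leaf rank greater than $2^{\lfloor N/4\rfloor-2}$.
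\end{corollary}
\begin{proof}
Let $n=\lfloor N/4\rfloor$ and add $N-4n$ isolated vertices to $R_n$. Each can be represented by a new child of the root, so the result is a rooted directed path graph. In any of its $k$-leaf roots, the smallest subtree containing $V(R_n)$ is a $k$-leaf root of $R_n$, and Theorem \ref{thm:main} applies.
\qed\end{proof}

\section{Conclusion}

The exponential leaf rank of $R_n$ follows from two distance estimates, and these use nothing about the graph beyond (A) and (B). Each has a counterpart in earlier work. Lemma \ref{lem:far} is a metric form of the familiar fact that, in a subtree model, the subtrees of a path in the graph cover the tree path between its ends. Høgemo \cite{Hog24} uses this fact, and Lafond \cite{Laf17} uses related path arguments in leaf roots. Lemma \ref{lem:close} compares $a_i$ with $a_{i+1}$, as does the second case of Høgemo's doubling lemma. With our medians the two vertices play symmetric roles, which removes the case distinction.

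In the other direction, Bruhn and Rautenbach \cite[Theorem 13]{BR18} proved that every leaf power on $N$ vertices has leaf rank at most $2N\cdot 2^{2N}$. Together with Corollary \ref{cor:span}, this shows that the largest leaf rank of a leaf power on $N$ vertices is $2^{\Theta(N)}$. We do not know the right constant in the exponent, which these bounds place between $1/4$ and $2$.

\end{document}
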